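# Local Odd Bi-Hamiltonian Structure for the Supersymmetric Sawada–Kotera Equation and Its Exotic Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

We study super Lax operators of arbitrary odd order whose coefficients have no definite parity. Each of them generates a hierarchy of commuting flows with two compatible local odd Poisson brackets. The third order hierarchy contains the supersymmetric Sawada–Kotera hierarchy as a reduction, and the exotic equations of Popowicz appear as velocities transversal to this reduction. We derive his two nonlocal odd operators from the local pair and prove that they are compatible. We also answer his questions about the exotic equations. An explicit operator generates their whole series, but none of them has a second Hamiltonian operator, and none commutes with the supersymmetric Sawada–Kotera equation unless the additional fields are included.

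## 1 Introduction

A supersymmetric soliton equation may be Hamiltonian with respect to an even or an odd Poisson bracket. The supersymmetric Korteweg–de Vries equation is the basic example of the even case [1, 2, 3]. Odd brackets occur in the $B$ extensions [4], and a compatible odd pair is known for a supersymmetric Toda chain hierarchy [5].

Tian and Liu [6] found a supersymmetric Sawada–Kotera equation with the odd Lax operator $\Lambda=D^3+\Phi$, odd conserved quantities and a recursion operator $R$. Popowicz [7] factorized $R=PJ$, where $P$ is an odd Hamiltonian operator and $J$ is an odd symplectic operator. Both are nonlocal, and their compatibility was not checked there. He also obtained from $\Lambda$ a series of "exotic" equations with odd times, which this pair does not cover. He asked for a second Hamiltonian operator or a recursion operator for that series, and conjectured that the latter exists.

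The odd structures were later carried over to related equations [8], and a factorized form of $J$ is given in [9]. Carpentier and Suh [10] constructed one local odd bracket, which they call even, for odd Lax operators of every order. Their flows come from the even powers of the root of the Lax operator, so the exotic equations are not among them. We know of no answer to the questions of [7].

In this paper we let every coefficient of the Lax operator be the sum of an even and an odd superfield, and we keep only the odd part of the supertrace. For every odd order this gives two *local, compatible* odd brackets, and *all* powers of the root give commuting flows (Theorems 1 and 2). The trace is modelled on the odd trace of the queer Lie superalgebra. Once it is in place, the construction follows the classical method [11, 12], much as for equations on associative algebras [13].

For the third order we recover the physical equations, the exotic equations, $P$ and $J$ from this one pair. This explains the form of $P$, produces the conjectured operator for the exotic series, and leads to the compatibility of $P$ and $J$ (Theorems 3 and 4). Finally we show that the original phase space is too small for the exotic equations. On it each of them has exactly one Hamiltonian operator, up to a factor (Theorem 5).

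Section 2 collects the notation and the known facts. Section 3 introduces the hierarchy. Section 4 contains its bi-Hamiltonian structure and the reduction. Section 5 treats the exotic equations on the original phase space.

## 2 Supersymmetric Sawada–Kotera equation and exotic equations

Let $D=\partial_\theta+\theta\partial$, so that $D^2=\partial$. Functions are complex polynomials in the superfields and their $D$-derivatives. We write $f'$ for $Df$, and $f^e,f^o$ for the even and odd parts of $f$. With $f^\sigma=f^e-f^o$ we have
$$
D\circ f=f'+f^\sigma D,\qquad D^3\circ f=f^\sigma D^3+f'\partial+f^\sigma_xD+f'_x. \tag{1}
$$
The derivative $D$ has weight 1. It is injective on polynomials without a constant term, and antiderivatives are always taken without a constant term. The symbol $\int f$ stands for $\int f\,dx\,d\theta$, the class of $f$ modulo the image of $D$. It is an odd functional when $f$ is even.

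For a pseudo-differential operator $A=\sum_{j\le m}a_jD^j$ we denote by $A_+$ its differential part, and put $A_-=A-A_+$ and $\operatorname{res}A=a_{-1}$. We call $A$ negative if $A=A_-$. The residue of a supercommutator lies in the image of $D$ [1]. **Throughout the paper $[A,B]=AB-BA$, whatever the parities of $A$ and $B$.**

Let $\Phi$ be an odd superfield of weight 3, and let $u=\Phi'$. The supersymmetric Sawada–Kotera equation is
$$
\Phi_t=\Phi_{5x}+5u\Phi_{xxx}+5u_x\Phi_{xx}+5u^2\Phi_x. \tag{2}
$$
The even Hamiltonian operator of the supersymmetric KdV equation [2, 3] is
$$
\Pi=D^5+3\Phi\partial+uD+2\Phi_x. \tag{3}
$$
The operators of [7], written as in [9], are
$$
P=\Pi\partial^{-1}\Pi,\qquad J=D^{-1}\Lambda^2D^{-1},\qquad R=PJ. \tag{4}
$$
Equation (2) reads $\Phi_t=P\Phi_x$.

Up to constant factors, the expressions $[(\Lambda^{k/3})_+,\Lambda]$ with $3\nmid k$ are the right hand sides of the physical equations when $k\equiv2\pmod 4$, and of the exotic equations when $k\equiv3\pmod 4$. The first exotic equations are
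$$
\Phi_{\tau_7}=\Pi\Phi_x=\left(u_{xx}+\tfrac12u^2+3\Phi\Phi_x\right)_x,\qquad
\Phi_{\tau_{11}}=\Pi(\Phi_{xxx}+2u\Phi_x). \tag{5}
$$
Their right hand sides are even, so the times $\tau_k$ are odd.

## 3 Lax operator of mixed parity

Fix an odd number $n\ge3$ and put
$$
L=D^n+v_1D^{n-1}+\dots+v_n,\qquad v_i=v_i^e+v_i^o, \tag{6}
$$
where $v_i^e,v_i^o$ are $2n$ independent superfields of weight $i$. We begin with three observations.

**I.** The functional
$$
\operatorname{tr}A=\int(\operatorname{res}A)^e
$$
satisfies $\operatorname{tr}[A,B]=0$ for all $A,B$. Indeed, it depends only on the odd part of its argument. The odd part of $[A,B]$ is $[A^e,B^o]+[A^o,B^e]$, which is a sum of supercommutators.

**II.** There is a unique operator $M=D+m_1+m_2D^{-1}+\dots$ with $M^n=L$, and its coefficients are differential polynomials. Indeed, $m_j$ first enters $M^n$ through
$$
m_j+m_j^\sigma+m_j+\dots+m_j=n\,m_j^e+m_j^o, \tag{7}
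$$
and this expression determines $m_j$. Here it matters that $n$ is odd.

**III.** Let $\mathcal V$ be the space of operators $a_1D^{n-1}+a_2D^{n-2}+\dots$ such that
$$
a_1^e=0,\qquad 2a_2^e+a_1'=0. \tag{8}
$$
Then $[L,X]\in\mathcal V$ for every negative $X=\sum_{j\ge1}x_jD^{-j}$. This is seen from its first two coefficients,
$$
a_1=-2x_1^o,\qquad a_2=x_1'-2x_2^o+v_1x_1-x_1v_1^\sigma, \tag{9}
$$
since $v_1x_1-x_1v_1^\sigma$ is odd.

For $k\ge1$ we now define
$$
\partial_kL=[B_k,L],\qquad B_k=(M^k)_+,\qquad H_k=\frac nk\operatorname{tr}M^k. \tag{10}
$$
Since $[B_k,L]=[L,(M^k)_-]$ is a differential operator in $\mathcal V$, each $\partial_k=\partial/\partial t_k$ is a well defined *even* derivation commuting with $D$.

**Theorem 1.** *The flows (10) commute and conserve all $H_l$. The flows with $n\nmid k$ are linearly independent.*

**Proof.** The derivation $\partial_k-[B_k,\cdot\,]$ annihilates $M^n$. If its value on $M$ were nonzero, with leading coefficient $y$, we would get $ny^e+y^o=0$ as in (7). Hence $\partial_kM=[B_k,M]$, and $\partial_kH_l=0$ by observation I. Next,
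$$
\partial_kB_l-\partial_lB_k=[B_k,M^l]_++[(M^l)_-,B_k]_+=[B_k,B_l],
$$
which gives $[\partial_k,\partial_l]L=0$.

The flows have different weights, so it remains to show that they are nonzero for $n\nmid k$. As in [14], the equality $M^{k+n}=M^kL$ gives
$$
\partial_{k+n}L=(\partial_kL)L+[C,L],\qquad C=((M^k)_-L)_+,\qquad \operatorname{ord}C<n. \tag{11}
$$
Let $\ell_k$ and $\bar C$ be the parts of $\partial_kL$ and $C$ that are linear in the fields. If $\ell_{k+n}=0$, then $D^n\bar C=(\ell_k+\bar C)D^n$. A lowest nonzero term $cD^j$ of $\bar C$ would produce on the left the nonzero term $(D^nc)D^j$ with $j<n$, which is absent on the right. So $\bar C=0$ and $\ell_k=0$.

For $k<n$, however, the coefficient of $D^0$ in $\ell_k$ is $D^kv_n-D^nb$, where $b$ involves only $v_1,\dots,v_k$. This is not zero. Hence $\ell_k\neq0$ whenever $n\nmid k$. $\bullet$

By (8), the fields $v_1^e$ and $2v_2^e+(v_1^o)'$ do not evolve and may be set to zero. For $n=3$ this leaves
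$$
L=D^3+\alpha\partial+(\chi-\tfrac12\alpha')D+\Phi+W,
$$
where $\alpha,\chi,\Phi$ are odd and $W$ is even. Here $B_1=D+\alpha$, and the first flow is
$$
\begin{aligned}
\partial_1\alpha&=-2\chi, &\partial_1\chi&=\tfrac12\alpha_x-2\Phi-\alpha\alpha',\\
\partial_1\Phi&=W'-\chi\alpha', &\partial_1W&=\Phi'-\alpha'_x+\tfrac12(\alpha')^2-\alpha\alpha_x+2\alpha\Phi .
\end{aligned}
$$
For example, it conserves $\int(W+\alpha\chi)$.

## 4 Local odd bi-Hamiltonian structure

We allow auxiliary odd constants. An even functional becomes odd when multiplied by such a constant, so an odd Poisson bracket is determined by its values on odd functionals. On these its axioms are ordinary skew-symmetry and the ordinary Jacobi identity.

Write the variation of an odd functional $F$ of the fields in (6) as $\delta F=\int\sum_i(g_i^e\,\delta v_i^e+g_i^o\,\delta v_i^o)$. Then
$$
\delta F=\operatorname{tr}(\delta L\,\nabla F),\qquad \nabla F=\sum_iD^{i-n-1}\circ(g_i^e+g_i^o).
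$$
For negative $X$ put
$$
\Gamma_1X=[L,X]_+,\qquad \Gamma_2X=(LX)_+L-L(XL)_+=L(XL)_--(LX)_-L. \tag{12}
$$
Both expressions are differential operators of order less than $n$, and they do not depend on the terms of $X$ of order less than $-n$. Thus $\Gamma_1$ and $\Gamma_2$ act on the $g_i^e,g_i^o$ as matrices of differential operators. This is what we mean by locality.

**Theorem 2.** *For every odd $n\ge3$ the formulas*
$$
\{F,G\}_a=\operatorname{tr}\big((\Gamma_a\nabla F)\,\nabla G\big),\qquad a=1,2,
$$
*define compatible local odd Poisson brackets. The $H_k$ are in involution for both, and*
$$
\partial_kL=\Gamma_2\nabla H_k=\Gamma_1\nabla H_{k+n}\qquad(k\ge1). \tag{13}
$$

**Proof.** We use the argument of [12]. The map $r(A)=\frac12(A_+-A_-)$ is skew with respect to $\operatorname{tr}(AB)$, and $\Gamma_2X=r(LX)L-L\,r(XL)$. So the second bracket is skew, and it is enough to check the Jacobi identity on the functionals $l_X=\operatorname{tr}(LX)$ with $X$ independent of the fields. The functional
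$$
\{l_X,l_Y\}_2=\operatorname{tr}\big(r(LX)LY-r(XL)YL\big)
$$
has the variation $\operatorname{tr}(\delta L\,\Xi)$, where
$$
\Xi=Y\,r(LX)-X\,r(LY)+r(YL)X-r(XL)Y.
$$
Hence $\{l_Z,\{l_X,l_Y\}_2\}_2=\operatorname{tr}((\Gamma_2Z)\,\Xi)$ consists of eight terms. In the notation $(X,Y,Z)=\operatorname{tr}(r(LX)L\,r(YL)Z)$, four of them are
$$
(Z,Y,X)-(X,Z,Y)+(Y,Z,X)-(Z,X,Y),
$$
and these cancel in the cyclic sum. The cyclic sum of the other four is
$$
c(XL,YL,ZL)-c(LX,LY,LZ),\qquad c(A,B,C)=\sum_{\rm cycl}\operatorname{tr}\big(A[r(B),r(C)]\big).
$$
Now $c(A,B,C)=-\frac14\operatorname{tr}(A[B,C])$. To see this, take each argument to be differential or negative. If all three are of the same kind, both sides vanish. Otherwise the three summands carry the factors $\frac14,-\frac14,-\frac14$. By observation I the two values of $c$ above are therefore equal, and the Jacobi identity holds.

The shift $v_n^e\mapsto v_n^e+\lambda$, $\lambda\in\mathbb C$, turns $\Gamma_2$ into $\Gamma_2+\lambda\Gamma_1$. Thus $\Gamma_1$ is Hamiltonian and compatible with $\Gamma_2$. Notice that this shift is not available for an odd Lax operator.

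Finally, $\delta H_k=n\operatorname{tr}(M^{k-1}\delta M)=\operatorname{tr}(\delta L\,M^{k-n})$, so we may take $\nabla H_k=(M^{k-n})_-$. The formula for $\Gamma_2$ vanishes on differential operators. Hence
$$
\Gamma_2\nabla H_k=B_kL-LB_k,\qquad \Gamma_1\nabla H_{k+n}=[L,(M^k)_-]=[B_k,L].
$$
This is (13). Involutivity follows from $\partial_kH_l=0$, together with $\Gamma_1\nabla H_k=[L,M^{k-n}]_+=0$ for $k\le n$. $\bullet$

From now on $n=3$. Let $V_k$ be the value of $\partial_kL$ at $L=\Lambda$. For odd functions $\beta,\gamma$ put
$$
U_1(\beta)=\beta'-2\beta D,\qquad U_0(\gamma)=4\gamma\partial-2\gamma'D+\gamma_x.
$$
For odd $k$ let $G_k$ be the gradient of $H_k$ restricted to $L=\Lambda$, so that $\delta H_k=\int\delta\Phi\,G_k$.

**Theorem 3.** *For $k\equiv0,1,2,3\pmod4$ the operator $V_k$ equals $U_0(\gamma_k)$, $U_1(\beta_k)$, $\varphi_k$, $E_k$ respectively. Here $\gamma_k,\beta_k,\varphi_k$ are odd and $E_k$ is even. They are differential polynomials in $\Phi$, determined by $\beta_1=\Phi$, $\varphi_2=\Phi_x$, $E_3=0$ and*
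$$
\beta_{k+3}=\tfrac13\Lambda D^{-1}\varphi_k,\quad
\gamma_{k+3}=\tfrac13D^{-1}\Lambda\beta_k,\quad
E_{k+3}=-\Pi\gamma_k,\quad
\varphi_{k+3}=\tfrac13\Pi\partial^{-1}E_k. \tag{14}
$$
*For $k=7,11,15,\dots$ we have*
$$
E_k=\tfrac12\Pi G_k,\qquad \varphi_{k+3}=\tfrac16PG_k,\qquad G_{k+12}=-\tfrac29J\varphi_{k+3}. \tag{15}
$$
*All exotic equations are generated from the two equations (5) by*
$$
E_{k+12}=-\tfrac1{27}\widetilde RE_k,\qquad \widetilde R=\Pi J\Pi\partial^{-1}. \tag{16}
$$

**Proof.** At $L=\Lambda$ we have $B_1=D$, $B_2=\partial$, $B_3=\Lambda$, which gives the initial values. By (11), the step from $V=V_k$ to $V_{k+3}$ has the form
$$
\mathcal NV=V\Lambda+[C,\Lambda]\in\mathcal V,\qquad C=(a+\zeta)\partial+(c+\eta)D+e+\varepsilon. \tag{17}
$$
The even coefficients $a,c,e$ and the odd coefficients $\zeta,\eta,\varepsilon$ are polynomials without constant terms. From (1),
$$
\begin{aligned}
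{}[\zeta\partial,\Lambda]&=2\zeta D^5+\dots,\\
[cD,\Lambda]&=-c'D^3-c_x\partial-(c'_x+2c\Phi)D+cu,\\
[\varepsilon,\Lambda]&=2\varepsilon D^3-\varepsilon'\partial+\varepsilon_xD-\varepsilon'_x+2\varepsilon\Phi,\\
[a\partial,\Lambda]&=-a'\partial^2-a_xD^3-a'_x\partial+a\Phi_x,\\
[\eta D,\Lambda]&=2\eta\partial^2-\eta'D^3+\eta_x\partial-\eta'_xD+\eta u,\\
[e,\Lambda]&=-e'\partial-e_xD-e'_x.
\end{aligned}
$$
The condition $\mathcal NV\in\mathcal V$ determines $C$. Indeed, for $V=0$ it reads
$$
\zeta=0,\quad 2\varepsilon=c',\quad \varepsilon'+c_x=0,\quad 2\eta=a',\quad \eta'+a_x=0,
$$
so that $C=e$, and then (8) gives $3e_x=0$. We treat the four forms of $V$ in turn. In the second and third case we replace $V\Lambda$ by $\frac12(V\Lambda+\Lambda V)$, which only shifts $C$ by $\frac12V$.

*1) $V=\varphi$.* Here $C=cD+\varepsilon$, with $\varphi-c'+2\varepsilon=0$ and $c_x+\varepsilon'=0$. Hence $\varepsilon=-c'$ and $\varphi=3c'$. The remaining terms are
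$$
\mathcal NV=-2(c'_x+\Phi c)D+c_{xx}+uc+c'\Phi=U_1(\Lambda c).
$$

*2) $V=U_1(\beta)$.* We have
$$
\tfrac12(V\Lambda+\Lambda V)=\tfrac32\beta_x\partial-(\tfrac12\beta'_x+2\Phi\beta)D+\tfrac12\beta_{xx}-(\Phi\beta)'.
$$
So $C=e$, and (8) gives $3e_x=\frac12\beta'_x-4\Phi\beta$. Put $4\gamma=\frac32\beta_x-e'$. Then $3\gamma'=\Lambda\beta$ and $\mathcal NV=U_0(\gamma)$.

*3) $V=U_0(\gamma)$.* We have
$$
\tfrac12(V\Lambda+\Lambda V)=-3\gamma_xD^3+\tfrac32\gamma'_x\partial-\tfrac32\gamma_{xx}D+\tfrac12\gamma'_{xx}-u\gamma'-2\Phi_x\gamma.
$$
So $C=\frac32\gamma_x$ and $\mathcal NV=-\Pi\gamma$.

*4) $V=E$.* Here $C=a\partial+\eta D+e$, with $2\eta=a'$ and $E=a_x+\eta'=\frac32a_x$. Condition (8) gives $e=-\frac12a_x$. The coefficients of $\partial$ and $D$ then vanish, and
$$
\mathcal NV=\tfrac32a_x\Phi+a\Phi_x+\tfrac12ua'+\tfrac12a'_{xx}=\tfrac12\Pi a.
$$

This proves (14). The antiderivatives in (14) are local, because we have expressed them through the coefficients of $C$.

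For $k\equiv3\pmod4$ we have $G_k=\operatorname{res}M^{k-3}$. Applying (9) to $V_{k-3}=[\Lambda,(M^{k-3})_-]$ gives $G_k=-2\gamma_{k-3}$. Now (15) and (16) follow from (14). In particular
$$
G_7=-\tfrac23\Phi_x,\qquad G_{11}=-\tfrac29(\Phi_{xxx}+2u\Phi_x),\qquad \varphi_{10}=-\tfrac19P\Phi_x,
$$
in agreement with (2) and (5). $\bullet$

Thus the flows with $k\equiv2\pmod4$ preserve the reduction $L=\Lambda$ and restrict to the physical equations. For $k\equiv3\pmod4$ the exotic expression $E_k$ is the velocity $\partial_kW$ of the *even partner* of $\Phi$, taken at $L=\Lambda$ with respect to an even time.

By (13), $\mathcal N$ is the recursion $\Gamma_2\Gamma_1^{-1}$. It permutes the four kinds of vectors cyclically, and $-27\mathcal N^4$ acts as $R$ on $\varphi$ and as $\widetilde R$ on $E$. Two of the four steps make up $P$, and the other two make up $J$.

The compatibility condition for a Hamiltonian operator $P$ and a symplectic operator $J$ is that $JPJ$ is closed [15]. It is the case $j=1$ of the next theorem.

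**Theorem 4.** *For every $j\ge0$ the odd form $\int\phi_1\,JR^j\phi_2$ is skew and closed.*

**Proof.** Let $\phi_1,\phi_2,\phi_3$ be odd test superfields. Let $\delta_i$ be the commuting even variations with $\delta_i\Phi=\phi_i$ and $\delta_i\phi_j=0$. A form $\omega$ is closed if $\sum_{\rm cycl}\delta_3\,\omega(\phi_1,\phi_2)=0$.

Nonlocal terms are understood in the symbolic representation (compare [9]). We polarize each term and replace every argument by a plane wave $e^{\lambda x}(\xi+\theta w)$ with its own indeterminates $\lambda,\xi,w$. Then $\partial^{-1}$ divides an expression by the sum of its $\lambda$'s. The integral restricts the coefficient of $\theta$ to the hyperplane where the sum of all $\lambda$'s is zero. In each integrand below, no $\partial^{-1}$ acts on all the test fields at once. So there is no pole along that hyperplane, and integration by parts and observation I remain valid.

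For $V\in\mathcal V$ without constant terms, the equation $[\Lambda,X]=V$ now has a unique negative solution $X(V)$. Indeed, the coefficient of $D^{3-i}$ in $[\Lambda,X]$ is
$$
-2x_i^o+x'_{i-1}+(x^\sigma_{i-2})_x+(\text{terms in }x_1,\dots,x_{i-3}).
$$
The odd part of the first equation determines $x_1^o$, and the even parts of the first two equations hold by (8). For $i\ge2$, the odd part of equation $i$ and the even part of equation $i+1$ prescribe
$$
-2x_i^o+(x^e_{i-1})'\qquad\text{and}\qquad (x_i^o)'+(x^e_{i-1})_x .
$$
Eliminating $x_i^o$ leaves $\frac32(x_{i-1}^e)_x$, so both unknowns are determined.

If $V$ is differential and $X=X(V)$, then $[\Lambda,(X\Lambda)_-]=V\Lambda+[(X\Lambda)_+,\Lambda]$. This operator lies in $\mathcal V$, so it is $\mathcal NV$, and the four computations in the previous proof apply to it. Hence $X(\mathcal N^mV)=(X\Lambda^m)_-$. Put $X_i=X(\phi_i)$ and
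$$
\omega_m(\phi_1,\phi_2)=\operatorname{tr}(\phi_1X_2\Lambda^m).
$$
These forms are analogues of those of Krichever and Phong [16]. By (9) and (14),
$$
\omega_{4j+2}(\phi_1,\phi_2)=-\tfrac29\left(-\tfrac1{27}\right)^j\int\phi_1\,JR^j\phi_2.
$$

Since $[\Lambda,X_2]$ is differential, $\operatorname{tr}(\phi_1\Lambda^aX_2\Lambda^{m-a})$ is the same for $a=0,\dots,m$. Summing over $a$ and using $\phi_1=[\Lambda,X_1]$, we get
$$
(m+1)\,\omega_m(\phi_1,\phi_2)=\operatorname{tr}\big([\Lambda^{m+1},X_1]X_2\big)=\operatorname{tr}\big(\Lambda^{m+1}[X_1,X_2]\big).
$$
So $\omega_m$ is skew. The equality $\delta_1\delta_2\Lambda=\delta_2\delta_1\Lambda$ and the uniqueness of $X(V)$ give $\delta_1X_2-\delta_2X_1=-[X_1,X_2]$. Therefore
$$
(m+1)\sum_{\rm cycl}\delta_3\,\omega_m(\phi_1,\phi_2)=2\sum_{\rm cycl}\operatorname{tr}\big(\Lambda^{m+1}[X_3,[X_1,X_2]]\big)=0.\quad\bullet
$$

## 5 Hamiltonian structure of the exotic equations

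We return to the exotic equations as equations for $\Phi$ alone. Let $k\equiv7$ or $11\pmod{12}$. By (15) the linear part of $G_k$ is nonzero. Let $G$ be the multiple of $G_k$ with linear part $\partial^{(k-5)/2}\Phi$. The exotic flow is the odd derivation $Q$, anticommuting with $D$, such that $Q\Phi=\Pi G$.

For an odd constant $\epsilon$, the even flow $\epsilon Q$ is Hamiltonian with respect to $\Pi$. Moreover
$$
[\epsilon_1Q,\epsilon_2Q]=2\epsilon_1\epsilon_2K,\qquad K=-Q^2,\qquad K\Phi=\partial^k\Phi+\dots
$$
As usual, a Hamiltonian, symplectic or recursion operator *of an equation* is required to be preserved by its flow. For an exotic equation such operators $\Theta,\Omega,T$ are then preserved by $K$:
$$
K(\Theta)=K_*\Theta+\Theta K_*^\dagger,\qquad K(\Omega)=-K_*^\dagger\Omega-\Omega K_*,\qquad K(T)=[K_*,T]. \tag{18}
$$
Here $K_*$ is the linearization of $K\Phi$, and $\dagger$ denotes the adjoint. We admit all pseudo-differential operators whose coefficients are differential polynomials in $\Phi$, of any order and parity. This class contains $P$, $J$, $R$, $\widetilde R$ and their inverses.

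**Theorem 5.** *For every exotic equation, the only solutions of (18) are the constant multiples of $\Theta=\Pi$, $\Omega=\Pi^{-1}$ and $T=1$. In particular, no exotic equation has a second Hamiltonian structure. No exotic flow commutes with (2) or with any higher physical flow.*

The proof uses two standard facts of the symmetry approach [17]. Let $u_t=F=\partial^mu+\dots$, $m\ge5$, be a homogeneous polynomial equation for an ordinary function $u$ with the weight of $\partial^2$. At constant $u$ the symbol of the linearization $F_*$ has the form $p^ms_F(z)$, where $z=u/p^2$. Let $\mu(F)$ be the coefficient of $z^2$ in $s_F^{3/m}$. Then the coefficient of $\partial^{-1}$ in $F_*^{3/m}$ is $\mu(F)u^2+{\rm const}\cdot u_{xx}$.

**Lemma.** *(a) If $S_t=[F_*,S]$ has a monic pseudo-differential solution of nonzero order, then $\mu(F)\int u^2dx$ is conserved.*

*(b) If two such flows $F,\tilde F$, of orders $m\ge l\ge5$, commute, then $s_F\equiv s_{\tilde F}^{m/l}\pmod{z^3}$. In particular $\mu(F)=\mu(\tilde F)$.*

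**Proof.** (a) Taking a root, we may assume $S=\partial+\dots$. Write $F_*=\sum_{j\le m}c_jS^j$ with functions $c_j$. Since $[F_*,S]=S_t$ has order at most 0, the $c_j$ with $j\ge1$ are constants. Hence $S_1=\sum_{j\ge1}c_jS^j$ is also a solution, and the residue of $S_1^{3/m}$ is a conserved density. It equals the residue of $F_*^{3/m}$, because the difference of these operators has order at most $3-m\le-2$.

(b) Linearizing the commutation relation shows that $[\tilde F_*,F_*]$ has order at most $m-2$. If $F_*-\tilde F_*^{m/l}$ has order $j$, its leading coefficient is nonconstant by homogeneity. Then $[\tilde F_*,F_*]$ has order $j+l-1$, and so $j\le m-6$. $\bullet$

**Proof of Theorem 5.** Let $I$ be the ideal generated by $\Phi,\Phi_x,\Phi_{xx},\dots$. The bosonic limit is reduction modulo $I$. Let $K_0$ be the bosonic limit of $Ku$.

*Step 1: reduction to the bosonic limit.* The operator $\Pi$ solves the first equation in (18). So $\Theta\Pi^{-1}$ and $\Pi\Omega$ solve the third, and it is enough to show that $T$ is constant. The even and odd parts of $T$ may be treated separately.

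By weight, $K_*-\partial^k$ has order at most $2k-3$ in $D$. If $T=fD^m+\dots$, the coefficient of $D^{m+2k-2}$ in (18) gives $kf_x=0$, so $f$ is constant. If $m=0$ we subtract this constant. Thus a nonconstant solution yields a monic solution $T$ of order $m\ne0$, and then the even solution $T^2=\partial^m+\dots$.

An even operator can be written as $A_0+A_1D$, where $A_0,A_1$ are series in $\partial$ and the coefficients of $A_1$ lie in $I$. The map $A_0+A_1D\mapsto A_0\bmod I$ is an algebra homomorphism. It sends $DK_*D^{-1}$ to $(K_0)_*$. Hence it sends $DT^2D^{-1}$ to a monic solution of $S_t=[(K_0)_*,S]$ of order $m$. By part (a) of the Lemma, we obtain a contradiction once we show that $K_0$ does not conserve $\int u^2dx$ and that $\mu(K_0)\ne0$.

*Step 2: a formula for $K_0$.* Let $g$ be the bosonic limit of $G'$, and write $G\equiv A\Phi\pmod{I^3}$, where $A$ is an operator in $\partial$ with coefficients depending on $u$. We claim that $A=-g_*^\dagger$. If $\rho$ is a density with gradient $G$, then
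$$
\delta\rho'=\delta u\,G-\delta\Phi\,G'
$$
up to total $x$-derivatives. The part of $\rho'$ of degree one in $\Phi,\Phi_x,\dots$ can be brought to the form $\Phi f$, with $f$ depending on $u$ and its derivatives. Comparing variations gives $f=-g$ and $A=f_*^\dagger$, as claimed.

Put $q=g_{xx}+ug$ and $\Pi_0=\partial^3+4u\partial+2u_x$. From (3),
$$
Q\Phi\equiv q\pmod I,\qquad -Qu=(\Pi G)'=\Pi_0G-3\Phi G'_x-\Phi_xG'.
$$
Applying $Q$ once more, we get $K_0=\Pi_0Aq-3qg_x-q_xg$. Since $3qg_x+q_xg=\Pi_0(\frac12g^2)$, this gives
$$
K_0=\Pi_0\left(-g_*^\dagger q-\tfrac12g^2\right)=\Pi_0\frac{\delta h}{\delta u},\qquad h=\tfrac12\left(g_x^2-ug^2\right). \tag{19}
$$
The polynomial $g$ has the weight of $\partial^{(k-1)/2}$, and $(k-1)/2$ is odd. So $g$, $q$ and $h$ vanish at constant $u$.

*Step 3: $\int u^2dx$ is not conserved.* By (19),
$$
\int uK_0\,dx=-\int(u_{xxx}+6uu_x)\frac{\delta h}{\delta u}\,dx .
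$$
If this vanished, $h$ would be a conserved density of the KdV equation. By [18], a homogeneous polynomial conserved density of the KdV equation either contains a pure power of $u$ or is a total derivative. The first case is excluded by Step 2, and the second by $K_0\neq0$.

*Step 4: $\mu(K_0)\ne0$.* At constant $u$ write the symbol of $g_*$ as $p^{(k-5)/2}b(z)$. It is odd in $p$, so $-g_*^\dagger$ has the same symbol. Then (19) gives
$$
s_{K_0}=(1+4z)(1+z)\,b(z)^2.
$$
For $k=7$ we have $b=1$, and $\mu(K_0)=\frac{12}7-\frac{150}{49}=-\frac{66}{49}$.

Let $k\ge11$ and $l=(k+3)/2\ge7$. By (15), the normalized bosonic limit of the physical flow $\varphi_{k+3}$ is $F=\Pi_0w$, where $w_x=q$. It has order $l$. At constant $u$ the polynomial $w$ is a multiple of $u^{(l-1)/2}$, so
$$
s_F\equiv(1+4z)(1+z)\,b(z)\pmod{z^3}.
$$
By Theorem 1, $F$ commutes with the bosonic limit $F_5$ of (2), for which $s_{F_5}=1+5z+5z^2$. Part (b) of the Lemma gives, modulo $z^3$,
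$$
\log s_{K_0}\equiv\frac{2l}5\log(1+5z+5z^2)-\log(1+5z+4z^2)\equiv(k-2)z-\frac{3k-8}2z^2.
$$
Consequently
$$
\mu(K_0)=\frac{9(k-2)^2}{2k^2}-\frac{3(3k-8)}{2k}=-\frac{6(k-3)}{k^2}\ne0.
$$
This proves the statement about (18).

Finally, $\mu(F_5)=3-3=0$. By part (b) of the Lemma, $\mu$ vanishes for the bosonic limit of every physical flow of order at least 5. If $Q$ commuted with such a flow, so would $K$, and part (b) would give $\mu(K_0)=0$. This contradicts Step 4. $\bullet$

Theorem 5 does not conflict with (16). The operator $\widetilde R$ maps each exotic equation to a higher one, which is the property tested in [7], but it is not preserved by the exotic flows.

## 6 Conclusion

For every odd order we have constructed a supersymmetric hierarchy with a compatible pair of local odd Poisson brackets. In the third order case its reduction gives the supersymmetric Sawada–Kotera hierarchy, together with the operators $P$ and $J$ and an infinite sequence of odd symplectic forms. The nonlocality of $P$ and $J$ comes from inverting $\Gamma_1$.

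The exotic series is generated by $\Pi J\Pi\partial^{-1}$. As equations for $\Phi$ alone, its members are Hamiltonian but not bi-Hamiltonian. Once the additional fields are included, they are replaced by commuting bi-Hamiltonian flows with even times. We have not studied the reductions of Sawada–Kotera type for $n\ge5$, and it would be interesting to know whether Theorem 5 extends to them.
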